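\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\fd}{\mathfrak d}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Global stability for the critical Hartree equation]{A global stability inequality for the critical Hartree equation, with sharp dependence on the number of bubbles}
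\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge3$ and $0<\alpha<n$. Write $\Gamma(u)$ for the $\dot H^{-1}$ residual of $u$ in the energy-critical Hartree equation, and $\mathcal T$ for the set of finite sums of Talenti bubbles. Dai, Hu and Peng found the sharp rate $\zeta$ in the estimate $\dist(u,\mathcal T)\le C\zeta(\Gamma(u))$ near a sum of $\nu$ weakly interacting bubbles, with constants that depend on $\nu$ in an unspecified way. We prove that \emph{every} nonnegative $u\in\dot H^1(\R^n)$ satisfies
\[
\dist(u,\mathcal T)\le C(n,\alpha)\,\cN\,\zeta\big(\cN\,\Gamma(u)\big),\qquad \cN=1+\|\nabla u\|_{L^2}.
\]
Neither an energy bound nor closeness to $\mathcal T$ is assumed. For every large $\nu$, towers of $\nu$ bubbles make the two sides comparable, so the dependence on the number of bubbles is optimal.
\end{abstract}
\maketitle

\section{Introduction}
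\subsection{Motivation and main results}

Let $n\ge3$, $0<\alpha<n$, $2^*=\frac{2n}{n-2}$ and $p=\frac{2n-\alpha}{n-2}$. This paper concerns approximate solutions of the energy-critical Hartree equation
\begin{equation}\label{eq}
-\Delta u=D_{n,\alpha}\big(|x|^{-\alpha}*|u|^p\big)|u|^{p-2}u\quad\text{in }\R^n .
\end{equation}
It is the Euler--Lagrange equation of the inequality obtained by combining the Sobolev and Hardy--Littlewood--Sobolev (HLS) inequalities. The constant $D_{n,\alpha}$ is chosen so that the Talenti bubbles
\[
U[z,\lambda](x)=[n(n-2)]^{\frac{n-2}4}\Big(\frac{\lambda}{1+\lambda^2|x-z|^2}\Big)^{\frac{n-2}2}
\]
are solutions. They are the only nonzero nonnegative solutions in $\dot H^1$; see the references in \cite{DHP}. Let $\Gamma(u)$ be the $\dot H^{-1}$ norm of the difference of the two sides of \eqref{eq}. Let $\mathcal T$ be the set of all finite sums of bubbles, including $0$. Distances are taken in $\dot H^1$. A family of bubbles is \emph{$\delta$-interacting} if
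\[
q_{ij}:=\Big(\frac{\lambda_i}{\lambda_j}+\frac{\lambda_j}{\lambda_i}+\lambda_i\lambda_j|z_i-z_j|^2\Big)^{-\frac{n-2}2}\le\delta\qquad(i\ne j).
\]

For the Yamabe equation, Struwe \cite{St} showed that nonnegative functions with bounded energy and vanishing residual approach $\mathcal T$. The rate was found by Ciraolo, Figalli and Maggi \cite{CFM} for one bubble, by Figalli and Glaudo \cite{FG} for $n\le5$, and by Deng, Sun and Wei \cite{DSW} for $n\ge6$. Later work treats fractional orders \cite{CKW}, the dual HLS equation \cite{CLT} and hyperbolic space \cite{WYY}. For \eqref{eq}, the qualitative decomposition is due to Piccione, Yang and Zhao \cite{PYZ}, and rates for some $(n,\alpha)$ were obtained in \cite{LZZ,PYZ,YZ}. Dai, Hu and Peng settled the whole range. Put
\[
a_\alpha=\min\{\alpha,n-2\},\qquad \theta=\frac{n+2}{2a_\alpha}>\frac12,\qquad
\zeta(t)=\begin{cases}t,&\theta>1,\\ t\,(1+\log^+\frac1t)^{1/2},&\theta=1,\\ t^{\theta},&\theta<1.\end{cases}
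\]

\begin{thmA}[\cite{DHP}]
For $\nu\ge2$ there are $\delta,C>0$, depending on $(n,\alpha,\nu)$, with the following property. If $u\in\dot H^1$ is within $\delta$ of a sum of $\nu$ $\delta$-interacting bubbles, then it is within $C\zeta(\Gamma(u))$ of a sum of $\nu$ bubbles. The rate $\zeta$ is sharp.
\end{thmA}

In these stability estimates the number of bubbles is fixed in advance. The constants in Theorem A come from compactness arguments, which give no information as $\nu\to\infty$. Our main result removes the restriction on the energy and identifies the dependence on it.

\begin{theorem}\label{main}
Let $n\ge3$ and $0<\alpha<n$. There is $C=C(n,\alpha)$ such that every nonnegative $u\in\dot H^1(\R^n)$ satisfies
\begin{equation}\label{mainineq}
\dist(u,\mathcal T)\le C\,\cN\,\zeta\big(\cN\,\Gamma(u)\big),\qquad \cN:=1+\|\nabla u\|_{L^2}.
\end{equation}
Moreover, if $\cN\Gamma(u)\le1/C$, the bound is achieved by a sum of at most $C\cN^2$ bubbles for which
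\begin{equation}\label{inter}
\max_j\sum_{i\ne j}q_{ij}^{\,a_\alpha/(n-2)}\le C\,\cN\,\Gamma(u).
\end{equation}
\end{theorem}

\begin{rmk}
If $n\le5$, or more generally if $\theta>1$, then \eqref{mainineq} reads $\dist(u,\mathcal T)\le C(1+\|\nabla u\|_{L^2}^2)\Gamma(u)$. In every dimension, a nonnegative sequence with $\cN\Gamma\to0$ (the Cerami condition) satisfies $\dist(u,\mathcal T)=o(\cN)$, even if its energy is unbounded.
\end{rmk}

\begin{theorem}\label{sharp}
There are $\nu_0,c_0,C>0$, depending only on $(n,\alpha)$, such that for each $\nu\ge\nu_0$ and all small $t>0$ there is a positive $u_t\in\dot H^1$ with
\[
\Gamma(u_t)\le Ct/\sqrt\nu,\qquad \dist(u_t,\mathcal T)\ge c_0\sqrt\nu\,\zeta(t).
\]
As $t\to0$, $u_t$ is within $o(1)$ of a sum of $\nu$ $o(1)$-interacting bubbles. In particular, the two sides of \eqref{mainineq} are comparable for $u_t$, uniformly in $\nu$.
\end{theorem}

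Theorem \ref{main} also sharpens Theorem A for functions of arbitrary sign.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem A, with $\delta=\delta(n,\alpha,\nu)$ small, $u$ is within $C(n,\alpha)\sqrt\nu\,\zeta(\sqrt\nu\,\Gamma(u))$ of a sum of $\nu$ bubbles.
\end{corollary}

\begin{rmk}
By Theorem \ref{sharp}, the best constant in Theorem A, as $\delta\to0$, has order $\nu$ if $\theta\ge1$ and order $\nu^{(1+\theta)/2}$ if $\theta<1$. Sharpness is proved for each large $\nu$ in the limit $\Gamma\to0$; we do not construct examples with $\cN\Gamma$ of order one. For sign-changing $u$, our $\delta$ still depends on $\nu$.
\end{rmk}

\subsection{Sketch of the proof}
We may assume that $S=\cN\Gamma(u)$ is small. We extract bubbles one at a time, always at the largest amplitude of what remains of $u$. The bubbles found so far form a forest. A Pohozaev identity shows that the interaction leaving a subtree is bounded by the sum of the local residuals in it, and this sum is $O(S)$. It follows that the remainder is again an approximate solution, so the extraction can continue. When it stops, each bubble carries an error of size $O(\zeta(S))$. These errors are nearly orthogonal along each branch, which gives \eqref{mainineq}.

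\subsection{Main difficulties and new ingredients}

\paragraph{\textbf{Long towers.}}
Projecting the equation on a single bubble leaves an error of order $S^{1+\eta}$. Summed over $\nu$ bubbles, these errors can exceed the main term. Lemma \ref{column} treats a whole tower as one object and uses its exact dilation invariance. The resulting errors are proportional to the interaction with the \emph{outside} of the tower.

\paragraph{\textbf{Branching and clusters.}}
A tree can branch $\log\nu$ times along one path, and a fixed loss at each branching would cost a power of $\nu$. We absorb these losses with weights that vary from tower to tower. Regions where no single bubble dominates are handled by Lemma \ref{crowd}.

\paragraph{\textbf{No profile decomposition.}}
Without an energy bound, the decomposition has to be proved together with the estimate. Proposition \ref{extract} finds a bubble with constants independent of the energy, by blowing up at a maximum penalized with a maximal function of the residual.

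\paragraph{\textbf{Comparison with previous work.}}
Bubble trees, and the sign of the scale derivative of the interaction, are central in \cite{DSW,DHP}; the interaction expansions go back to Bahri \cite{Ba}. The rate $\zeta$ and the pointwise lower bound in Section \ref{Sec6} come from \cite{DHP}. We also use blow-up at a maximum \cite{GS}, moving spheres \cite{Li}, and the spherical-harmonics proof of nondegeneracy (compare \cite{LLTX}). The proof of Theorem \ref{main} uses neither Theorem A nor the invertibility of a multi-bubble linearized operator.

\subsection{Organization of the paper}
Section \ref{Sec2} sets up notation and bubble trees. Section \ref{Sec3} proves Theorem \ref{main} and Corollary \ref{cor} from five estimates, which are proved in Sections \ref{Sec4} and \ref{Sec5}. Section \ref{Sec6} proves Theorem \ref{sharp}. The appendix contains a one-bubble estimate and a Liouville theorem.

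\section{Configuration of Bubble Trees}\label{Sec2}

\subsection{Notation}
Put $a=\frac{n-2}2$, $b=\frac\alpha2$ and $m=\min\{a,b\}$, so that $p=\frac{n-b}a$ and $\theta=\frac{n-a}{2m}$. The letter $c$ stands for $a$ or $b$. For $P=(z,\lambda)$ let $k_P=\frac{2\lambda}{1+\lambda^2|x-z|^2}$. Let $G_c$ be convolution with the multiple of $|x|^{-2c}$ for which $G_c(k_P^{n-c})=k_P^c$. By HLS, $G_c$ maps $L^{n/(n-c)}$ to $L^{n/c}$. We use the norms
\[
\|u\|^2=\frac1{a(a+1)}\int|\nabla u|^2,\qquad \|F\|_{-1}=\|G_aF\|=\Big(\int F\,G_aF\Big)^{1/2}.
\]
The second is monotone on nonnegative functions. After multiplying $u$ by a constant, the bubbles are the functions $k_P^a$. For $u\ge0$ put
\[
F_b=u^p,\quad V=G_bF_b,\quad F_a=Vu^{p-1},\quad g=u-G_aF_a,\quad \mu=\max\{u^{1/a},V^{1/b}\}.
\]
Then $F_c\le\mu^{n-c}$. Up to harmless constants, $\Gamma=\Gamma(u)=\|g\|$ and $\cN=1+\|u\|$.

Give $u,g$ the weight $a$, give $V$ the weight $b$, and give $F_c$ the weight $n-c$. To work \emph{in the frame of $P$} means to divide each function of weight $\gamma$ by $k_P^\gamma$ and to regard it, by stereographic projection, as a function on $\mathbb S^n$ with measure $\omega_P=k_P^n\,dx$. We write $L^q(P)$ for the corresponding spaces. In this frame $G_c$ has kernel $\mathrm{const}\,|\xi-\xi'|^{-2c}$, and $G_c1=1$. Fix $1<q<\min\{\frac n{n-1},\frac n{2b}\}$. Then $G_a$, $\nabla G_a$ and $G_b$ map $L^1$ to $L^q$ and $L^{q'}$ to $L^\infty$.

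Define $d=d(P,P')$ by $2\cosh d=\frac\lambda{\lambda'}+\frac{\lambda'}\lambda+\lambda\lambda'|z-z'|^2$. In the frame of $P$ we have $k_{P'}=(\cosh d-\xi\cdot\xi_0\sinh d)^{-1}$ for some $\xi_0\in\mathbb S^n$. Hence
\begin{equation}\label{two}
k_{P'}\ge e^{-d},\qquad \|k_{P'}^c\|_{L^q(P)}\lesssim\|k_{P'}^c\|_{L^{n/2c,\infty}(P)}\lesssim e^{-cd}.
\end{equation}
Set $p_a=1$, $p_b=p$ and $\varphi(d)=\sum_cp_c^{-1}\int k_P^ck_{P'}^{n-c}$. The same formula and dominated convergence give $w(d):=-\varphi'(d)\coth d\asymp e^{-md}$ for large $d$.

We use a large constant $L=L(n,\alpha)$, and then a small constant $\delta=\delta(n,\alpha,L)$. Constants written $C_*$ depend only on $(n,\alpha)$ and not on $L$; the value of $L$ is fixed by comparison with them. Other constants, and the small exponent $\eta>0$, may also depend on $L$. None depends on $u$ or on the number of bubbles.

\subsection{Admissible families}
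In the frame of $P$ put $\Xi_P=|u-1|+|V-1|$ and
\[
\delta_P=\|\Xi_P\|_{L^1(P)},\qquad g_P=\|g\|_{L^1(P)}\lesssim\Gamma,\qquad \ep_P=\delta_P+g_P .
\]
In the original variables put $M_P=\sum_c\int_{\{\mu>Lk_P\}}F_ck_P^c$.

\begin{defn}
Let $\Gamma\le\delta$. A finite family $(P_j)_{j\in A}$ is \emph{admissible} if $d_{ij}=d(P_i,P_j)\ge1/\delta$ for $i\ne j$, if $\delta_j\le\delta$ for all $j$, and if in the frame of each $P_j$ the function $u$ is orthogonal to the spherical harmonics of degree one.
\end{defn}

For such a family put $w_{ij}=w(d_{ij})$, $H_{ij}=2\cosh d_{ij}$, $B_j=B(z_j,2/\lambda_j)$, and
\begin{gather*}
\bar k=\max_jk_j,\qquad \kappa=\Big(\sum_jk_j^m\Big)^{1/m},\qquad \cR=\{\mu>L\bar k\},\qquad \Omega_j=\{k_j=\bar k\}\setminus\cR,\\
r_j=\sum_c\int_{\cR}F_ck_j^c,\qquad r_j^\downarrow=\sum_c\int_{\cR\cap B_j}F_ck_j^c,\qquad
y_j=\sum_{i\ne j}\Big(\frac{k_i}{k_j}\Big)^m,\qquad\Theta_j=\min\{1,\Xi_j+y_j\}.
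\end{gather*}
For $A=\emptyset$ we take $\bar k=0$ and $\cR=\R^n$. The sets $\cR$ and $\Omega_j$ partition $\R^n$ up to a null set.

\begin{lemma}\label{basic}
For an admissible family, $|A|\lesssim\cN^2$ and $\sum_jg_j\lesssim\cN\Gamma$. Moreover,
\begin{gather}
\sum_{i\ne j}w_{ij}+\|\Theta_j\|_{L^1(j)}+M_j\lesssim\ep_j\lesssim\sum_{i\ne j}w_{ij}+r_j+g_j,\label{b1}\\
|F_c\one_{\Omega_j}-k_j^{n-c}|\lesssim\Theta_jk_j^{n-c},\qquad G_c(F_c\one_{\Omega_j})\le2k_j^c.\label{b2}
\end{gather}
\end{lemma}

\begin{proof}
On $O_i=B(z_i,1/\lambda_i)\cap\{\Xi_i\le\frac12\}$ we have $u\asymp\lambda_i^a$, so the sets $O_i$ are disjoint. Each has $\omega_i$-measure $\gtrsim1$. Hence $|A|\lesssim\int Vu^p\le\|u\|^2+\Gamma\|u\|\le\cN^2$.

For $i\ne j$, \eqref{two} shows that $\mu>Lk_j$ on a part of $O_i$ of $\omega_i$-measure $\gtrsim1$. So $\sum_{i\ne j}w_{ij}\lesssim M_j$. Lemma \ref{one} gives $M_j\lesssim\ep_j\lesssim M_j+g_j$. Since $\{\mu>Lk_j\}\subset\cR\cup\bigcup_{i\ne j}\Omega_i$, and $F_c\lesssim k_i^{n-c}$ on $\Omega_i$, we also have $M_j\lesssim\sum_{i\ne j}w_{ij}+r_j$. With \eqref{two} this proves \eqref{b1}.

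A point where $\Theta_j$ is small lies in $\Omega_j$, and there $F_c=k_j^{n-c}(1+O(\Theta_j))$. This gives the first bound in \eqref{b2}. The second follows because $\|\Theta_j\|_{L^{q'}(j)}$ is small. Finally,
\[
\sum_jg_j=\int|g|\sum_jk_j^{n-a}\le\Gamma\Big\|\sum_jk_j^a\Big\|\lesssim\Gamma|A|^{1/2}.\qedhere
\]
\end{proof}

\subsection{Columns and trees}
A subset $\cP\subset A$ is a \emph{column over $z_*$} if $\lambda_j|z_j-z_*|\le4$ for all $j\in\cP$. In a column,
\[
e^{d_{ij}}\asymp\max\{\lambda_i/\lambda_j,\lambda_j/\lambda_i\},\qquad k_j\asymp\frac{\lambda_j}{1+\lambda_j^2|x-z_*|^2}.
\]
So the scales differ by large factors (at least $100$), and
\begin{equation}\label{col}
\sum_{j\in\cP}k_j^c\le C_*\max_{j\in\cP}k_j^c .
\end{equation}

Among the indices $j$ with $\lambda_j<\lambda_i$ and $\lambda_j|z_i-z_j|\le3$, call the one with the largest $\lambda_j$ the \emph{parent} of $i$. This makes $A$ a forest. Let $A_j$ consist of $j$ and its descendants. Summing a geometric series gives $\lambda_j|z_i-z_j|\le4$ for $i\in A_j$.

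Conversely, if $\lambda_i>\lambda_j$ and $\lambda_j|z_i-z_j|\le2$, then $i\in A_j$. Indeed, let $i'$ be $i$ or an ancestor of $i$, with $\lambda_{i'}>\lambda_j$. Then $i'$ and $j$ lie in a column over $z_i$, so $\lambda_j|z_{i'}-z_j|\le3$. The parent of $i'$ is therefore $j$, or has scale parameter larger than $\lambda_j$.

Put $\fd_{ji}=\lambda_j\partial_{\lambda_j}\log H_{ij}=1-2\lambda_i/(\lambda_jH_{ij})$ and $\vartheta_{ij}=\lambda_i\lambda_j|z_i-z_j|^2/H_{ij}$. By the last paragraph,
\begin{equation}\label{sign}
|\fd_{ji}|\le1,\qquad\fd_{ji}+\fd_{ij}=2\vartheta_{ij}\ge0,\qquad \fd_{ji}\ge\tfrac35\quad\text{if }i\notin A_j .
\end{equation}

Given positive numbers $s_j$, put $S_j=\sum_{i\in A_j}s_i$. The \emph{level} $\ell_j$ is the largest power of $2$ not exceeding $S_j$. A vertex has at most one child of its own level. So the vertices of level $\ell$ split into maximal parent--child \emph{paths}, and each path is a column. Distinct paths of level $\ell$ have disjoint sets of descendants, so there are at most $\ell^{-1}\sum_js_j$ of them.

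Let $\mathcal I$ be the set of pairs with $\min\{\lambda_i,\lambda_j\}|z_i-z_j|>4$. Such pairs are incomparable in the forest. Put $W=\sum_{\mathcal I}w_{ij}$ and $\cC=\{\kappa>K_0\bar k\}$.

\begin{lemma}\label{crowd}
If $K_0=K_0(n,\alpha)$ is large, then $\int_{\cC}\kappa^n\lesssim W^{n/2m}$.
\end{lemma}

\begin{proof}
By \eqref{col}, $\sum_{(i,j)\notin\mathcal I}k_i^mk_j^m\le C_*\bar k^m\kappa^m$. So $\kappa^{2m}\le2\sum_{\mathcal I}k_i^mk_j^m$ on $\cC$. If $(i,j)\in\mathcal I$ and $|x-z_i|\ge|x-z_j|$, then $k_i^m(x)\lesssim(\lambda_i|z_i-z_j|^2)^{-m}\lesssim\lambda_j^mw_{ij}$. With $W_j=\sum_{i:(i,j)\in\mathcal I}w_{ij}$, this gives
\[
\kappa^{2m}\lesssim\sum_jk_j^m\min\{\kappa^m,\lambda_j^mW_j\}\quad\text{on }\cC.
\]
For dyadic $t$ let $\cC_t=\cC\cap\{t\le\kappa^m<2t\}$. On $\cC_t$, the terms with $\lambda_j^mW_j<c_0t$ can be absorbed if $c_0$ is small. Hence $t\lesssim\sum_{\lambda_j^mW_j\ge c_0t}k_j^m$ there. The space $L^{n/2m,\infty}(\R^n)$ is normable, and $k_j^m$ has norm $O(\lambda_j^{-m})$ in it. Therefore
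\[
\sum_tt^2|\cC_t|^{2m/n}\lesssim\sum_j\lambda_j^{-m}\sum_{t\le\lambda_j^mW_j/c_0}t\lesssim W .
\]
The claim follows because $n/2m>1$.
\end{proof}

\section{Proof of the Main Theorem}\label{Sec3}

For an admissible family, the \emph{remainder} is
\[
v_A=(u-u_A)_+,\qquad u_A=G_a(F_a\one_{\cR^c})\le2\sum_jk_j^a .
\]
It decreases when $A$ is enlarged. For $v\ge0$ we write $V_v=G_b(v^p)$, and $\delta_P(v)$ for $\delta_P$ computed from $v$ and $V_v$. We need five estimates. In all but the second, $A$ is admissible.

\begin{proposition}[Interactions]\label{flux}
Let $s_j\ge g_j+r_j^\downarrow$ be positive numbers with sufficiently small sum. Then $W+\sum_jr_j\lesssim\sum_js_j$, and $\ep_j\lesssim S_j$ for every $j$.
\end{proposition}

\begin{proposition}[Extraction]\label{extract}
For each $\delta'>0$ there are $\Lambda,\gamma_0>0$ with the following property. Let $0\le v\in\dot H^1$, $0<\gamma\le\gamma_0$ and $\Gamma(v)\le\gamma$. Then there is $e\ge0$ with $\|e\|_{2^*}\le\Lambda\gamma$ such that either $v\le e$, or there is $P=(z,\lambda)$ with $\delta_P(v)\le\delta'$ and $v\le2(2\lambda)^a+e$.
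\end{proposition}

\begin{lemma}\label{remove}
For $v=v_A$ one has $\Gamma(v)^2+\int_{\cR^c}V_vv^p\lesssim\Gamma^2+\sum_j(r_j+g_j)$.
\end{lemma}

\begin{lemma}\label{below}
Let $e\ge0$, $\|e\|_{2^*}\le1$ and $W\le1$. Put $Z=W^{n/2m}+\|e\|_{2^*}^{n/a}$. If $v_A\le3(2\min_j\lambda_j)^a+e$, then $\sum_jr_j^\downarrow\lesssim Z$. If $v_A\le e$, then $\int_\cR\mu^n\lesssim Z$.
\end{lemma}

\begin{proposition}[Error]\label{error}
Suppose that $S=\cN\Gamma$ and $\|v_A\|_{2^*}$ are sufficiently small. Suppose also that there are positive $s_j$ with $W+\sum_js_j\lesssim S$ and $\ep_j\lesssim S_j$. Then $\|u-\sum_jk_j^a\|\lesssim\cN\zeta(S)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S=\cN\Gamma$. If $S=0$, then $u$ is zero or a bubble. If $S$ exceeds a fixed $S_0>0$, then \eqref{mainineq} holds with the empty sum. So assume $0<S\le S_0$. Starting from $A=\emptyset$, we build an increasing sequence of admissible families such that
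\begin{equation}\label{hyp}
W+\sum_jr_j\le C_0S,\qquad v_A\le3(2\min_j\lambda_j)^a+e_A,\qquad\|e_A\|_{2^*}\le C_0'\sqrt S.
\end{equation}
The last two conditions are omitted for $A=\emptyset$. The constants are chosen in the order $L,\delta,C_0,\delta',\Lambda,C_0',S_0$. In this proof $O(S)$ may depend on $C_0$.

Let $A$ satisfy \eqref{hyp} and put $v=v_A$. By Lemmas \ref{basic} and \ref{remove}, $\Gamma(v)\le\gamma:=C\sqrt{C_0S}$. Apply Proposition \ref{extract}, and choose $C_0'$ so that $\Lambda\gamma\le C_0'\sqrt S$. If $v\le e$, we stop. Otherwise we obtain a point $P'$ with $\delta_{P'}(v)\le\delta'$.

\emph{Step 1: $P'$ is far from the old bubbles.} We have $\int_{\cR^c}V_vv^p=O(S)$. So there is a subset of $\cR$, of $\omega_{P'}$-measure $\gtrsim1$, on which $v\ge\frac12k_{P'}^a$ and $V_v\ge\frac12k_{P'}^b$. Since $u\ge v$, we have $F_c\gtrsim k_{P'}^{n-c}$ on that set. By \eqref{two},
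\begin{equation}\label{far}
\sum_{j\in A}e^{-m\,d(P_j,P')}\lesssim\sum_jr_j=O(S).
\end{equation}

\emph{Step 2: $P'$ is a bubble of $u$.} Since $0\le u-v\le u_A$, \eqref{far} gives $\|u-v\|_{L^1(P')}=O(S)$. Also $V\ge V_v\gtrsim k_{P'}^b$ everywhere, because in the frame of $P'$ the kernel of $G_b$ is bounded below. Thus
\[
\|V-V_v\|_{L^1(P')}=\int(u^p-v^p)k_{P'}^b\lesssim\int_{\cR^c}F_bk_{P'}^b+\int_\cR F_au_A=O(S).
\]
So $\delta_{P'}(u)\le\delta'+O(S)$. For $d(P,P')\le1$, the function $P\mapsto\int uk_P^{n-a}$ is uniformly close to $P\mapsto\int k_{P'}^ak_P^{n-a}$. By H\"older's inequality the latter has a strict maximum at $P'$. Hence the former has a local maximum at a point $P$ close to $P'$. Its criticality is the required orthogonality condition. If $\delta'$ and $S_0$ are small, $A^+=A\cup\{P\}$ is admissible, and $W(A^+)=O(S)$ by \eqref{far}.

\emph{Step 3: $A^+$ satisfies \eqref{hyp}.} Since $v_{A^+}\le v_A$, the pointwise bound holds, with $e$ if $P$ has the smallest $\lambda$ and with $e_A$ otherwise. Lemma \ref{below} then gives, for $A^+$,
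\[
\sum_jr_j^\downarrow\lesssim O(S)^{n/2m}+(C_0'\sqrt S)^{n/a}.
\]
Both powers of $S$ exceed $1$, so $\sum_jr_j^\downarrow\le S$ if $S_0$ is small. Put $s_j=g_j+r_j^\downarrow+S/|A^+|$. By Lemma \ref{basic}, $\sum_js_j\le CS$ with $C$ independent of $C_0$. Proposition \ref{flux} now gives $\ep_j\lesssim S_j$ and $W+\sum_jr_j\le C_0S$, for a constant $C_0$ depending only on $(n,\alpha)$.

Since $|A|\lesssim\cN^2$, the process stops. At that point $\|v_A\|_{2^*}\le C_0'\sqrt S$, and Proposition \ref{error} gives \eqref{mainineq}. Finally, \eqref{inter} follows from \eqref{b1}, since $q_{ij}^{a_\alpha/(n-2)}\asymp w_{ij}$ and $\ep_j\lesssim S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In this proof $\delta\to0$ with $\nu$ fixed, so $\Gamma\to0$. Let $k_j^a$ be the given bubbles. Define $V,F_c,\mu$ from $|u|$, let $g$ be the residual of $u$, and put $\cR=\{\mu>(4\nu)^{1/m}\bar k\}$. We have $u-\sum k_j^a\to0$ in $L^{n/a}$ and $V-\sum k_j^b\to0$ in $L^{n/b}$. Hence $X=\|\mu\|_{L^n(\cR)}\to0$ and $G_a(Vu_+^{p-1})\gtrsim\bar k^a$. As in \eqref{b2}, we also have $G_c(F_c\one_{\cR^c})\le2\nu\bar k^c$.

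At each point of $\cR$, therefore, $\mu^c\le2G_c(\mu^{n-c}\one_\cR)+2|g|$ for one of the two values of $c$. By HLS, $X\lesssim\sum_cX^{(n-c)/c}+\Gamma^{1/a}$, so $X^a\lesssim\Gamma$.

Let $\psi=G_a(Vu_-^{p-1})$. Then $\|\psi\|\to0$ and $u=G_a(Vu_+^{p-1})-\psi+g$. On $\{u<0\}$ this gives $\bar k^a\lesssim\psi+|g|$. Hence
\[
Vu_-^{p-1}\le\mu^{n-a}\one_\cR+C_\nu(\psi+|g|)^{(n-a)/a}.
\]
So $\|\psi\|\le C_\nu(\Gamma+\|\psi\|)^{(n-a)/a}$, which forces $\|\psi\|\le\Gamma$. Testing the equation for $u$ with $u_-$ gives $\|u_-\|\le2\Gamma$. It follows that $\Gamma(|u|)\le7\Gamma$. Apply Theorem \ref{main} to $|u|$. By \eqref{inter} and a comparison of norms, the resulting sum has exactly $\nu$ bubbles.
\end{proof}

\section{Estimates for the Interactions}\label{Sec4}

\begin{lemma}\label{column}
Let $\cP\subset A$ and $z_*\in\R^n$ satisfy $o_j:=\lambda_j|z_j-z_*|\le\frac14$ for $j\in\cP$. Put $\ep=\max_{\cP}\ep_j$ and
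\[
t_{ji}=\fd_{ji}-\frac{2\lambda_i\lambda_j(z_j-z_i)\cdot(z_j-z_*)}{H_{ij}}.
\]
Then
\begin{equation}\label{C}
\sum_{j\in\cP}\Big(\sum_{i\notin\cP}w_{ij}t_{ji}+c_0r_j\Big)\le C\sum_{j\in\cP}\Big(g_j+r_j^\downarrow+\sum_{i\notin\cP}(\ep^\eta+\ep_i^\eta)w_{ij}\Big),
\end{equation}
where $c_0>0$.
\end{lemma}

\begin{proof}
On functions of weight $\gamma$ let $\cD=(x-z_*)\cdot\nabla+\gamma$. This is the generator of dilations about $z_*$. It obeys the Leibniz rule and commutes with $G_c$. Unless indicated otherwise, $j$ runs over $\cP$. Put
\[
\hat k=\max_jk_j,\quad E=\{\mu>L\hat k\},\quad Q_c=F_c\one_E,\quad m_j=\sum_c\int Q_ck_j^c\le M_j\lesssim\ep,
\]
and
\[
\tilde u=G_a(F_a\one_{E^c}),\qquad\tilde V=G_b(\tilde u^p),\qquad\tilde F=\tilde V\tilde u^{p-1}.
\]

\emph{Step 1: pointwise bounds.} Call a function $f$ of weight $n-c$ \emph{negligible} if $|f|\lesssim\sum_j\phi_jk_j^{n-c}$, where $0\le\phi_j\le1$ and $\|\phi_j\|_{L^1(j)}\lesssim\ep^\eta$. The exponent $\eta$ may decrease finitely many times. By the $L^{q'}\to L^\infty$ bounds and \eqref{col}, a negligible $f$ satisfies $|G_cf|\lesssim\ep^\eta\hat k^c$. If $c=a$, the same bound holds for $\cD G_af$, because the field $x-z_*$ has bounded length in each frame.

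As in \eqref{b2}, $F_a\one_{E^c}-\sum_jk_j^{n-a}$ is negligible, with $\phi_j=\Theta_j$. So $\tilde u-\sum_jk_j^a$ and its $\cD$-derivative are $O(\ep^\eta\hat k^a)$. In particular $\tilde u\asymp\hat k^a$. Where $k_j=\hat k$, both $\tilde u-k_j^a$ and its $\cD$-derivative are $O((\Theta_j+\ep^\eta)k_j^a)$, and $\Theta_i=1$ for the other $i\in\cP$.

It follows that $\tilde u^p-\sum_jk_j^{n-b}$ and its $\cD$-derivative are negligible. Applying $G_b$ and repeating the argument, we find that $\cD(\tilde F-\sum_jk_j^{n-a})$ is negligible. Thus
\begin{equation}\label{pw}
\cD\tilde V=\sum_j\cD k_j^b+O(\ep^\eta\hat k^b),\qquad G_a\cD\tilde F=\sum_j\cD k_j^a+O(\ep^\eta\hat k^a),\qquad|\cD\tilde F|\lesssim\hat k^{n-a}.
\end{equation}
Also $\tilde u\le C_*\hat k^a$ and $\hat k^b\lesssim\tilde V\le C_*\hat k^b$.

\emph{Step 2: the exact identity.} Dilation invariance of $\int|\nabla\tilde u|^2$ and of $\int\tilde u^pG_b\tilde u^p$ gives
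\begin{equation}\label{exact}
\int(F_a\one_{E^c}-\tilde F)\,\cD\tilde u=0 .
\end{equation}
Put $\phi=u-\tilde u=G_aQ_a+g$, $\psi=V-\tilde V$ and $\Xi=|\phi|/\hat k^a+|\psi|/\hat k^b$. If $L$ is large, then $\Xi\gtrsim1$ on $E$. Also $\Xi\lesssim1$ on $E^c$. Taylor's formula therefore gives
\[
F_a\one_{E^c}-\tilde F=(p-1)\tilde V\tilde u^{p-2}\phi+\tilde u^{p-1}\psi+N_a,\qquad\psi=G_b(p\tilde u^{p-1}\phi+Q_b+N_b),
\]
with $|N_c|\lesssim\hat k^{n-c}\min\{\Xi,\Xi^2\}$. Insert this in \eqref{exact} and use the symmetry of $G_b$. The terms linear in $\phi$ combine to $\int\phi\,\cD\tilde F$, and we obtain
\begin{equation}\label{id}
\Big|\int Q_a\,G_a\cD\tilde F+\frac1p\int Q_b\,\cD\tilde V\Big|\lesssim\sum_jg_j+\int\hat k^n\min\{\Xi,\Xi^2\}.
\end{equation}

\emph{Step 3: the quadratic term.} We have $|u^p-\tilde u^p|\le Q_b+C\hat k^{n-a-b}|\phi|$. Hence $\Xi\lesssim\Xi_1+\Xi_2$, where
\[
\Xi_1=\frac{G_aQ_a}{\hat k^a}+\frac{G_b(Q_b+\hat k^{n-a-b}G_aQ_a)}{\hat k^b},\qquad
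\Xi_2=\frac{|g|}{\hat k^a}+\frac{G_b(\hat k^{n-a-b}|g|)}{\hat k^b}.
\]
By \eqref{col}, $\int\hat k^n\Xi_2\lesssim\sum_jg_j$. Next, apply H\"older's inequality on each set $\{k_i=\hat k\}$, using $\|G_aQ_a\|_{L^q(i)}\lesssim m_i$. This gives
\[
m_j':=\int k_j^b\,\hat k^{n-a-b}G_aQ_a\lesssim\sum_{i\in\cP}e^{-\eta d_{ij}}m_i .
\]
In a column $\sum_ie^{-\eta d_{ij}}\lesssim1$. So $m_j'\lesssim\ep$ and $\sum_jm_j'\lesssim\sum_jm_j$. The $L^1\to L^q$ bound now gives
\[
\int\hat k^n\Xi_1^q\lesssim\sum_j(m_j+m_j')^q\lesssim\ep^{q-1}\sum_jm_j.
\]
Since $\min\{\Xi,\Xi^2\}\lesssim\Xi_1^q+\Xi_2$, \eqref{pw} and \eqref{id} yield
\begin{equation}\label{id2}
\Big|\sum_j\sum_cp_c^{-1}\int Q_c\,\cD k_j^c\Big|\lesssim\sum_j(\ep^\eta m_j+g_j).
\end{equation}

\emph{Step 4: identification of $Q_c$.} The set $E$ is the union of $\cR$ and the sets $\Omega_i\cap E$ with $i\notin\cP$. As in \eqref{b2}, $|F_c\one_{\Omega_i\cap E}-k_i^{n-c}|\lesssim\Theta_ik_i^{n-c}$. By \eqref{two}, \eqref{b1} and H\"older's inequality, $\int\Theta_ik_i^{n-c}k_j^c\lesssim\ep_i^\eta w_{ij}$. In particular $m_j\lesssim\sum_{i\notin\cP}w_{ij}+r_j$.

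The function $\cD k_j$ is the derivative of $k_j$ along the motion $\dot\lambda_j=\lambda_j$, $\dot z_j=z_*-z_j$. The derivative of $\log H_{ij}$ along this motion is $t_{ji}$. Therefore
\[
\sum_cp_c^{-1}\int k_i^{n-c}\,\cD k_j^c=-w_{ij}t_{ji}.
\]
Finally, $|\cD k_j|\lesssim k_j$ everywhere, and $\cD k_j\le(-\frac35+o_j)k_j$ outside $B_j$. Inserting these facts in \eqref{id2} and absorbing $\ep^\eta r_j$ gives \eqref{C}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flux}]
We may assume $\eta\le\min\{1,1/m\}$. For $B\subset A$ put
\[
\Phi(B)=\sum_{j\in B,\ i\notin B}w_{ij}+\sum_{\substack{i,j\in B\\ \text{incomparable}}}w_{ij}+\sum_{j\in B}r_j .
\]
We prove by induction from the leaves that
\begin{equation}\label{ind}
\ep_j\le C_2C_1S_j,\qquad\Phi(A_j)\le C_1S_j,
\end{equation}
for suitable constants $C_1,C_2\ge1$. The smallness of $\sum s_j$ may depend on them.

Suppose \eqref{ind} holds for all proper descendants of $j_0$. Summing over the children of $j_0$ gives $\sum_{i\in A_{j_0}\setminus\{j_0\}}w_{ij_0}\le C_1S_{j_0}$. Apply \eqref{C} with $\cP=\{j_0\}$ and $z_*=z_{j_0}$. By \eqref{sign}, $\sum_{i\ne j_0}w_{ij_0}+r_{j_0}\lesssim C_1S_{j_0}$. By \eqref{b1}, the first bound in \eqref{ind} holds for $j_0$.

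Now let $B=A_{j_0}$. For $j\in B$ put $\tau_j=\ell_j^{\eta/4}$ and $\beta_j=1-\tau_j\ge\frac12$. Cut each path of $B$ into columns as follows. Start at its lowest vertex and take the center of that vertex as $z_*$. Move to successive parents as long as $\lambda_j|z_j-z_*|\le\tau_j$. At the first failure, start a new column with $z_*=z_j$. Then $o_j\le\tau_j$, and
\begin{equation}\label{hor}
|t_{ji}-\fd_{ji}|\le2o_j\frac{\lambda_i|z_i-z_j|}{H_{ij}}\le2o_j\sqrt{\vartheta_{ij}} .
\end{equation}
Multiply \eqref{C} for each column by the common value of $\beta_j$ on it, and add. Move the terms with $\ep^\eta+\ep_i^\eta$ to the left. Pairs in one column do not appear. The remaining pairs are of three kinds.

\emph{(a) One index is outside $B$, or the two are incomparable.} Here $t_{ji}\ge\frac12$ by \eqref{sign} and \eqref{hor}, and the error factor is $O(\delta^\eta)$. The pair contributes at least $w_{ij}/8$.

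\emph{(b) $i$ is a descendant of $j$, and $\ell_i<\ell_j$.} By the first bound in \eqref{ind}, the error factor is $O(\tau_j^4)$. Also $\beta_i-\beta_j\ge(1-2^{-\eta/4})\tau_j$. By \eqref{sign} and \eqref{hor},
\[
\beta_jt_{ji}+\beta_it_{ij}\ge\vartheta_{ij}+\tfrac35(\beta_i-\beta_j)-4\tau_j\sqrt{\vartheta_{ij}}\ge\tfrac35(\beta_i-\beta_j)-4\tau_j^2 .
\]
So the contribution is nonnegative.

\emph{(c) Both lie on one path, of level $\ell$, in different columns.} Write $\tau=\ell^{\eta/4}$. Consecutive vertices $i'$ (child) and $j'$ (parent) of the path satisfy $(\lambda_{j'}/\lambda_{i'})^m\asymp w_{i'j'}=O(\ell)$. Consider a cut, between a child $i$ and its parent $j$. By construction $\lambda_j|z_i-z_j|\ge\tau/2$, so $\vartheta_{ij}\gtrsim\tau^2$. Since $o_j=0$, we have $t_{ji}=\fd_{ji}$. The first inequality in \eqref{hor} gives $|t_{ij}-\fd_{ij}|\lesssim\lambda_j/\lambda_i=O(\tau^4)$. So this pair contributes $\gtrsim\tau^2w_{ij}$. All other pairs on the path separated by this cut have total weight $O(\ell\,w_{ij})=O(\tau^4w_{ij})$, by a geometric series. Each loses at most a constant times its weight. The total contribution of kind (c) is therefore nonnegative.

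We conclude that $\Phi(B)\le C\sum_{j\in B}s_j$, where $C$ does not depend on $C_1$. Taking $C_1\ge C$ closes the induction. The same summation with $B=A$ gives $W+\sum_jr_j\le\Phi(A)\lesssim\sum_js_j$.
\end{proof}

\section{Estimates for the Remainder and the Error}\label{Sec5}

\begin{proof}[Proof of Proposition \ref{extract}]
In this proof $V$ and $g$ refer to $v$. Fix $p<s'<s<2^*$, with $s'$ so close to $2^*$ that
\begin{equation}\label{exps}
s'>\frac{n(p-2)}2,\qquad\frac{2p-1}{s'}-\frac{n-2b}n<1 .
\end{equation}
Choose $T$ with $\|(v-T)_+\|_{2^*}\le\gamma$. For $K\ge1$ put
\[
e=K\Big[\mathcal M\big((|g|+(v-T)_+)^s\big)\Big]^{1/s},
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. Then $\|e\|_{2^*}\lesssim K\gamma$ and $v\le T+e$. We claim that this $e$ works when $K$ is large and $K\gamma$ is small. Otherwise there is a sequence of counterexamples with $K\to\infty$ and $K\gamma\to0$. We omit its index.

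We have $0<t_0:=\operatorname{ess\,sup}(v-e)\le T$. Pick a Lebesgue point where $v-e>t_0/2$ and $v=G_a(Vv^{p-1})+g$. By translation and critical dilation, we may assume that it is the origin and that $v(0)=1$. Then $v\le2+e$ and $e(0)\le1$. The Coifman--Rochberg theorem \cite{CR} says that $|B|^{-1}\int_B(\mathcal Mf)^\sigma\le C_\sigma(\mathcal Mf(x))^\sigma$ for $x\in B$ and $0<\sigma<1$. Hence, for every $\rho>0$,
\begin{equation}\label{avg}
\rho^{-n}\int_{B_\rho}v^{s'}\lesssim1,\qquad\rho^{-n}\int_{B_\rho}|g|^s\lesssim K^{-s},\qquad|g(0)|\le K^{-1}.
\end{equation}
In particular $\tau=1+V(0)$ is finite. Replace $v,g,V$ by $v(x/\sqrt\tau)$, $g(x/\sqrt\tau)$, $\tau^{-1}V(x/\sqrt\tau)$. Then \eqref{avg} still holds, and
\[
v=G_a(Vv^{p-1})+g,\qquad V=\beta\,G_b(v^p),\qquad\beta=\tau^{b-1-n/2}\le1,\qquad V(0)=1-\tau^{-1}.
\]

For either potential, the part generated outside $B_{2R}$ equals, on $B_R$, its value at $0$ times $1+O(|x|/R)$, up to a bounded factor. It is therefore bounded on $B_R$, and nearly constant on compact sets when $R$ is large. We estimate the part of $V$ generated inside $B_{2R}$ by HLS and \eqref{avg}. By \eqref{exps}, $Vv^{p-1}$ and $v^p$ are bounded in $L^{1+\eta}_{\rm loc}$, and $\int_{B_\rho}Vv^{p-1}\lesssim\rho^n$ for $\rho\le1$.

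So, along a subsequence, $v$ and $V$ converge in $L^1_{\rm loc}$ and almost everywhere, and the sources converge in $L^1_{\rm loc}$. The limits satisfy
\[
v_\infty=G_a(V_\infty v_\infty^{p-1})+c_1,\qquad V_\infty=\beta_\infty G_b(v_\infty^p)+c_2,\qquad c_1,c_2\ge0.
\]
The ball $B_\rho$ contributes $O(\rho^2)$ to $G_a(Vv^{p-1})(0)=1-g(0)$. Hence $v_\infty\ge1-O(\rho)$ on $B_{\rho^2}$ for small $\rho$.

Suppose $\tau\to\infty$. Then $\beta_\infty=0$. The contribution of any fixed ball to $V(0)$ tends to $0$, so $V_\infty\equiv1$. Thus $v_\infty=G_a(v_\infty^{p-1})+c_1$ and $v_\infty\in L^{s'}_{\rm loc}$. Since $s'>n(p-2)/2$, the usual subcritical bootstrap shows that $v_\infty$ is continuous. This contradicts Lemma \ref{liou}.

So $\tau$ is bounded, and we may undo the last rescaling. Since $e\to0$ in $L^{2^*}$, we have $v_\infty\le2$, so the limits are continuous. By Lemma \ref{liou}, $v_\infty=k_P^a$ and $V_\infty=k_P^b$ for some $P$. Moreover $(2\lambda)^a\ge v_\infty(0)\ge1$, so $v\le2(2\lambda)^a+e$. The averages of $v$ and $V$ over all balls $B_\rho$ are bounded, by \eqref{avg} and because those of $V$ are $O(V(0))$. This controls the tails and gives $\delta_P(v)\to0$, a contradiction.
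\end{proof}

\begin{proof}[Proof of Lemma \ref{remove}]
We have $u-u_A=G_a(F_a\one_\cR)+g$. Testing with the negative part gives $\|(u-u_A)_-\|\le\Gamma$. So $\Gamma(v)\le2\Gamma+\||f|\|_{-1}$, where $f=F_a\one_\cR-V_vv^{p-1}$. Since $v\le u$, we have $|f|\le F_a$. Therefore
\[
\||f|\|_{-1}^2\le\int|f|\,G_aF_a\le\int|f|\,u+\Gamma\,\||f|\|_{-1}.
\]
It remains to bound $\int|f|u$, which also dominates $\int_{\cR^c}V_vv^p$. Put $V_A=G_b(F_b\one_{\cR^c})$. By \eqref{b2}, $J:=\int_\cR(F_au_A+F_bV_A)\lesssim\sum_jr_j$.

On $\cR$ we have $|f|u\le(V-V_v)u^p+CF_au_A$. By the symmetry of $G_b$,
\[
\int_\cR(V-V_v)u^p=\int(u^p-v^p)\,G_b(F_b\one_\cR)\le\int_\cR F_bV_A+p\int_\cR F_au_A\lesssim J.
\]
On $\cR^c$ we have $v^{p-1}V\lesssim\bar k^{n-a}$. Hence
\[
\int_{\cR^c}|f|u\le\int_{\cR^c}V_vu^p=\int v^pV_A\le J+C\int\bar k^{n-a}v .
\]
Since $v\le G_a(F_a\one_\cR)+|g|$, the last integral is at most $\sum_j(r_j+g_j)$.
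\end{proof}

\begin{proof}[Proof of Lemma \ref{below}]
Recall that $\sum_jk_j^c\le\kappa^c$, and that $\kappa\le K_0\bar k$ off $\cC$. In the first case, on $2B_j$,
\[
u\le u_A+v_A\le C_*(\bar k^a+\kappa^a\one_\cC+e).
\]
On $B_j$, the part of $V$ generated outside $2B_j$ is at most $C_*\lambda_j^b\int u^pk_j^b\le C_*k_j^b$, because $\delta_j\le1$. Also $G_b(\bar k^{n-b})\le\kappa^b$. Therefore, on $B_j$,
\[
\mu\le C_*(\bar k+\mathcal E),\qquad\mathcal E=\kappa\one_\cC+e^{1/a}+\big(G_b(\kappa^{n-b}\one_\cC+e^p)\big)^{1/b}.
\]
We take $L\ge2C_*$. Then $\mu\lesssim\mathcal E$ on $\cR\cap\bigcup_jB_j$. By HLS and Lemma \ref{crowd}, $\int\mathcal E^n\lesssim Z$. For each $x$, the indices $j$ with $x\in B_j$ form a column over $x$. So \eqref{col} gives
\[
\sum_jr_j^\downarrow\lesssim\int_{\cR\cap\bigcup B_j}\mu^n\lesssim Z.
\]
In the second case the bounds on $u$ and $\mu$ hold on all of $\R^n$.
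\end{proof}

\begin{proof}[Proof of Proposition \ref{error}]
\emph{Step 1: the sets $\cR$ and $\cC$.} Put $Y=\|\mu\one_\cR+\kappa\one_\cC\|_n$. Lemma \ref{crowd}, and Lemma \ref{below} with $e=v_A$, give $Y\lesssim S^{1/2m}+\|v_A\|_{2^*}^{1/a}$. Since $v_A\le G_a(F_a\one_\cR)+|g|$, we also have $\|v_A\|_{2^*}\lesssim Y^{n-a}+\Gamma$. As $Y$ is small, these bounds imply
\begin{equation}\label{Y}
Y^{n-a}\lesssim S^\theta+\Gamma\lesssim\zeta(S),\qquad\sum_jr_j\lesssim Y^n .
\end{equation}
For the second bound we used $\kappa\lesssim\mu+\kappa\one_\cC$ on $\cR$. Let $h_j=\Theta_jk_j^{n-a}\one_{\Omega_j}$. By \eqref{b2},
\[
\Big|F_a-\sum_jk_j^{n-a}\Big|\lesssim\sum_jh_j+\mu^{n-a}\one_\cR+\kappa^{n-a}\one_\cC .
\]
So $\|u-\sum_jk_j^a\|\lesssim\|\sum_jh_j\|_{-1}+\zeta(S)$.

\emph{Step 2: one bubble.} Work in the frame of $P_j$. Split each $F_c$ over $\Omega_j$, the other $\Omega_i$, and $\cR$. By \eqref{b2},
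\[
\Theta_j\lesssim(G_a+G_b)\Theta_j+\min\{1,y_j\}+\min\Big\{1,\sum_cG_c(F_c\one_\cR)\Big\}+|g| .
\]
We take the norm $\|\cdot\|_{-1}$, which is conformally invariant. The eigenvalues of $G_a+G_b$ tend to zero. So the norm of the first term is at most a small multiple of $\|\Theta_j\|_{-1}$, plus $C\|\Theta_j\|_{L^1}\lesssim\ep_j$.

Let $q_*=\frac n{n-a}$. By \eqref{two} and \eqref{b1}, $\|y_j\|_{L^{n/2m,\infty}}\lesssim\ep_j$. The dual Lorentz--Sobolev embedding $L^{q_*,2}\subset H^{-1}$ gives
\[
\|\min\{1,y_j\}\|_{-1}^2\lesssim\int_0^{|\mathbb S^n|}t^{2/q_*}\min\{1,\ep_jt^{-2m/n}\}^2\,\frac{dt}t\lesssim\zeta(\ep_j)^2 .
\]
The third term has $L^{q_*}$ norm $O(r_j^{1/q_*})$, and the last has norm $O(\Gamma)$. Hence
\begin{equation}\label{hj}
\|h_j\|_{-1}\lesssim\zeta(\ell_j)+r_j^{1/q_*}+\Gamma .
\end{equation}

\emph{Step 3: one path.} Let $\mathcal Q$ be a path, viewed as a column over $z_*$ and numbered by decreasing $\lambda$. Comparing $k_j$ with $k_{j\pm1}$ gives
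\[
\Omega_j\subset\{\lambda_{j-1}^{-1}\le|x-z_*|\le\lambda_{j+1}^{-1}\},
\]
where a bound is omitted if the neighbor does not exist. Suppose that $h\ge0$ is supported in $B(z_*,\rho)$, that $h'\ge0$ is supported outside $B(z_*,R)$, and that $R\ge2\rho$. Then $\int h\lesssim\rho^a\|h\|_{-1}$, and $G_ah'\lesssim R^{-a}\|h'\|_{-1}$ on $B(z_*,\rho)$. So the inner products of the $h_j$ decay geometrically along $\mathcal Q$, and
\[
\Big\|\sum_{j\in\mathcal Q}h_j\Big\|_{-1}^2\lesssim\sum_{j\in\mathcal Q}\|h_j\|_{-1}^2.
\]

\emph{Step 4: all paths.} Let $\nu=|A|\lesssim\cN^2$. There are $O(S/\ell)$ paths of level $\ell$, and $\ell\lesssim S$. By \eqref{Y}, \eqref{hj} and the Cauchy--Schwarz and H\"older inequalities,
\[
\Big\|\sum_jh_j\Big\|_{-1}\lesssim\sum_{\mathcal Q}|\mathcal Q|^{1/2}\zeta(\ell_{\mathcal Q})+\sum_jr_j^{1/q_*}+\nu\Gamma
\lesssim\sqrt\nu\,\Big(\sum_{\ell\lesssim S}\frac S\ell\,\zeta(\ell)^2\Big)^{1/2}+\nu^{a/n}Y^{n-a}+\nu\Gamma .
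\]
Since $\theta>\frac12$, the dyadic sum is $O(\zeta(S)^2)$. The right side is therefore $O(\cN\zeta(S))$.
\end{proof}

\section{A Sharp Example}\label{Sec6}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $\nu$ and let $t\to0$. The symbols $o(\cdot)$ may depend on $\nu$, but the constants do not. Take $z_j=0$ and $\lambda_1>\dots>\lambda_\nu$ such that
\[
w_j:=w_{j,j+1}=\frac t\nu\min\{j,\nu-j\}\quad(1\le j<\nu),\qquad w_0=w_\nu=0 .
\]
All other interactions are $o(t)$. Let $D_j=\{k_j=\bar k\}$, and let $\cD$ generate dilations about $0$. In the frame of $P_j$, the function $\xi_j=\cD k_j/k_j$ spans the radial harmonics of degree one. Also $\|y_j\|_{L^q(j)}\lesssim t$.

\emph{Step 1: construction.} Consider $u=\sum_jk_j^a(1+\phi_j)$, where $\phi_j\in C(\mathbb S^n)$ is radial, orthogonal to $\xi_j$, and $\|\phi_j\|_\infty\le\rho$. With $\cK$ as in \eqref{K}, define $\mathcal E_j$ in the frame of $P_j$ by
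\[
G_a(F_a\one_{D_j})=1+\cK\phi_j+\mathcal E_j .
\]
On $D_j$, the other bubbles change $u$ and $V$ by $O(\min\{1,y_j\})$, and $y_j\ge1$ off $D_j$. By Taylor's formula and the $L^{q'}\to L^\infty$ bounds, $\|\mathcal E_j\|_\infty\le C\|\phi_j\|_\infty^2+o(1)$.

Let $\Pi$ remove the $\xi_j$-component. The map $(\phi_j)\mapsto((I-\cK)^{-1}\Pi\mathcal E_j)$ is continuous and compact, and it preserves the ball if $\rho$ is small. Schauder's theorem gives a fixed point, and it satisfies $\|\phi_j\|_\infty=o(1)$. The corresponding $u=u_t$ satisfies
\[
u\asymp\bar k^a,\qquad\Big\|u-\sum_jk_j^a\Big\|\to0,\qquad g=-\sum_jc_jk_j^a\xi_j,\qquad c_j\xi_j=(I-\Pi)\mathcal E_j .
\]

\emph{Step 2: the residual.} Put
\[
u^e=\sum_{i\ne j}k_i^a(1+\phi_i)=(1+o(1))\sum_{i\ne j}k_i^a,\qquad
V^e=\sum_{i\ne j}G_b(u^p\one_{D_i})=(1+o(1))\sum_{i\ne j}k_i^b.
\]
In the frame of $P_j$, keep the terms linear in $u^e$ and $V^e$. The Taylor remainders have $L^1$ norm $o(1)\|\phi_j\|_{L^1}+o(t)$, because $\int\min\{y_j,y_j^2\}\le\|y_j\|_{L^q}^q=o(t)$. Thus
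\[
\|\mathcal E_j-\cK u^e-G_aV^e\|_{L^1}\le o(1)\|\phi_j\|_{L^1}+o(t).
\]
It follows that $\|\phi_j\|_{L^1}\lesssim t$. Since $\cK\xi_j=\xi_j$ and $G_a\xi_j=\frac a{n-a}\xi_j$, we obtain
\[
c_j\int\xi_j^2=\int\Big(u^e+\frac a{n-a}V^e\Big)\xi_j+o(t)=\frac1{n-a}\sum_{i\ne j}\lambda_j\partial_{\lambda_j}\varphi(d_{ij})+o(t)=\frac{w_{j-1}-w_j}{n-a}+o(t).
\]
So $|c_j|\lesssim t/\nu$ for small $t$. The functions $k_j^a\xi_j$ are asymptotically orthogonal, so $\Gamma(u)\lesssim t/\sqrt\nu$.

\emph{Step 3: the distance.} Let $\sigma=\sum_{i=1}^{\nu'}k_i'^{\,a}\in\mathcal T$. We may assume that $\|u-\sigma\|\to0$. Bubbles have positive inner products, so $\nu'\le\nu$. In the frame of $P_j$ we have $\sigma\rightharpoonup1$. The bubbles of $\sigma$ at bounded distance from $P_j$ therefore converge, along subsequences, to bubbles with sum $1$. So there is exactly one of them. Hence $\nu'=\nu$ and, after relabeling, $k_j'/k_j\to1$ uniformly.

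Write $F[\sigma]=G_b(\sigma^p)\sigma^{p-1}$. Since $u\asymp\sigma\asymp\bar k^a$,
\[
|F_a-F[\sigma]|\lesssim\bar k^2|u-\sigma|+\bar k^{n-a-b}G_b(\bar k^{n-a-b}|u-\sigma|).
\]
Pair this with a test function. Use the Cauchy--Schwarz inequality for the kernel of $G_b$, the bound $G_b(\bar k^{n-b})\lesssim\bar k^b$, and Hardy's inequality with $\bar k\le1/|x|$. This gives $\|F_a-F[\sigma]\|_{-1}\lesssim\|u-\sigma\|$. Thus $h=F[\sigma]-\sum_jk_j'^{\,n-a}$ satisfies
\begin{equation}\label{hup}
\|h\|_{-1}\lesssim\|u-\sigma\|+\Gamma(u).
\end{equation}

Since $\sigma^p\ge\sum_ik_i'^{\,n-b}$, we have $h\ge\sum_ik_i'^{\,b}(\sigma^{p-1}-k_i'^{\,a(p-1)})\ge0$. Keep the terms $i=j$ and $i=j+1$. On the region $1\le\lambda_j|x|\le c_0w_j^{-1/2m}$ they give
\[
h\gtrsim k_j^{n-a}(k_{j+1}/k_j)^m\asymp w_j\,|x|^{a-n}(\lambda_j|x|)^{2m(1-\theta)} .
\]
So the restriction of $h$ to the annulus $\lambda_j|x|\asymp2^i$ in this region has norm $\gtrsim w_j2^{2m(1-\theta)i}$. These annuli are disjoint, and all cross terms in $\|h\|_{-1}^2$ are nonnegative. Summing over $i$ and $j$ gives
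\[
\|h\|_{-1}^2\gtrsim\sum_j\zeta(w_j)^2\gtrsim\nu\,\zeta(t)^2 .
\]
With \eqref{hup} and Step 2, this yields $\|u-\sigma\|\gtrsim\sqrt\nu\,\zeta(t)$ once $\nu\ge\nu_0$.
\end{proof}

\appendix
\section{Auxiliary Results}

\subsection{Non-degeneracy in $L^1$}
By the Funk--Hecke formula (see \cite{Lieb,LLTX}), $G_c$ acts on spherical harmonics of degree $l$ by $\gamma_l^c=\prod_{i=0}^{l-1}\frac{c+i}{n-c+i}$. The operator
\begin{equation}\label{K}
\cK=G_a\big((p-1)I+p\,G_b\big)
\end{equation}
therefore has strictly decreasing eigenvalues $\gamma_l^a(p-1+p\gamma_l^b)$, and the one with $l=1$ equals $1$. It is compact on $L^1(\mathbb S^n)$ and on $C(\mathbb S^n)$, and its fixed points are bounded. So in both spaces $I-\cK$ is invertible on the functions orthogonal to the harmonics of degree one.

\begin{lemma}\label{one}
Suppose that $\ep_P$ is small and that, in the frame of $P$, $u$ is orthogonal to the harmonics of degree one. Then $M_P\lesssim\ep_P\lesssim M_P+g_P$.
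\end{lemma}

\begin{proof}
Work in the frame of $P$, and let $E=\{\mu>L\}$. We have $\Xi\gtrsim1$ on $E$ and $|F_c-1|\lesssim\Xi$ off $E$. Also $\int F_a=\int(u-g)$ and $\int F_b=\int V$. Hence $M_P\lesssim\ep_P$ and $\|F_c-1\|_{L^1}\lesssim\ep_P$. It follows that $\|u-1-g\|_{L^q}+\|V-1\|_{L^q}\lesssim\ep_P$, and so $\int\min\{\Xi,\Xi^2\}\lesssim\ep_P^q+g_P$.

Put $\rho=u-1$, and write $F_a=V+(p-1)\rho+N_a$ and $F_b=1+p\rho+N_b$. Then $|N_c-F_c\one_E|\lesssim\min\{\Xi,\Xi^2\}$, and
\[
(I-\cK)\rho=G_a(N_a+G_bN_b)+g,\qquad V-1=G_b(p\rho+N_b).
\]
Therefore $\ep_P\lesssim M_P+g_P+\ep_P^q$, and the last term can be absorbed.
\end{proof}

\subsection{A Liouville theorem}
The blow-up argument needs a classification that allows additive constants. We follow the moving-spheres method of \cite{Li}.

\begin{lemma}\label{liou}
Let $v,V$ be positive and continuous, with $v=G_a(Vv^{p-1})+c_1$ and $V=\beta G_b(v^p)+c_2$, where $\beta,c_1,c_2\ge0$. Then $\beta>0$, $c_1=c_2=0$, and $v$ is a multiple of some $k_P^a$. If $\beta=1$, then $v=k_P^a$ and $V=k_P^b$.
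\end{lemma}

\begin{proof}
Fix $x\in\R^n$. For $f$ of weight $\gamma$, let $f_r(y)=(r/|y-x|)^{2\gamma}f(x+r^2(y-x)/|y-x|^2)$. On $B=B(x,r)$,
\begin{equation}\label{ms}
\begin{aligned}
v-v_r&=\int_BJ_a(\cdot,y)\,(Vv^{p-1}-V_rv_r^{p-1})(y)\,dy-c_1\Big(\frac{r^{2a}}{|\cdot-x|^{2a}}-1\Big),\\
V-V_r&=\beta\int_BJ_b(\cdot,y)\,(v^p-v_r^p)(y)\,dy-c_2\Big(\frac{r^{2b}}{|\cdot-x|^{2b}}-1\Big),
\end{aligned}
\end{equation}
where $J_c$ is positive and smaller than the kernel of $G_c$.

The equations give $v\gtrsim(1+|y|)^{-2a}$ and $V\gtrsim(1+|y|)^{-2b}$. So $v,V,v_r,V_r$ are bounded below on $B$, and $v,V$ are bounded above, uniformly for bounded $r$. Hence $\psi=[(v-v_r)_++(V-V_r)_+]\one_B$ satisfies $\psi\le C(G_a+G_b)\psi$. This forces $\psi=0$ whenever $|\{\psi>0\}|$ is small, in particular for small $r$.

Let $\bar r(x)$ be the supremum of the radii up to which $\psi=0$, and suppose that it is finite. If $(v_{\bar r},V_{\bar r})\not\equiv(v,V)$, then \eqref{ms} gives $v_{\bar r}>v$ and $V_{\bar r}>V$ inside the ball. Then $|\{\psi>0\}|\to0$ as $r\downarrow\bar r$, which contradicts the definition of $\bar r$. So $v_{\bar r}\equiv v$ and $V_{\bar r}\equiv V$. By \eqref{ms}, $c_1=c_2=0$, and hence $\beta>0$. In this case $|y|^{2a}v(y)$ is bounded.

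If instead $\bar r(x)=\infty$, then $|y|^{2a}v(y)\to\infty$. So $\bar r$ is finite everywhere or infinite everywhere. We now use two calculus lemmas \cite[Lemmas 5.7 and 5.8]{Li}. A function with $f_r\ge f$ in $B(x,r)$ for all $x$ and $r$ is constant. A positive continuous $f$ of weight $a$ that has, for each $x$, a radius with $f_r\equiv f$ is a multiple of some $k_P^a$. Positive constants $v,V$ would make $G_a(Vv^{p-1})$ infinite, so the second case holds. When $\beta=1$, the equations show that the multiple is $1$.
\end{proof}

\end{document}
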